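\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cd}{\circledast}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\su}{\mathsf u}
\newcommand{\sd}{\mathsf d}
\newcommand{\so}{\mathsf o}
\newcommand{\sw}{\mathsf w}
\newcommand{\pa}{\mathsf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[A Littlewood--Richardson rule in superspace]{A Littlewood--Richardson rule for the Jack and Macdonald polynomials in superspace}
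\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the product of two arbitrary Macdonald polynomials in superspace. Each structure constant is a quotient of products of hook-lengths times a signed sum of determinants, one for each standard tableau of a skew shape. A limit gives the rule for the Jack polynomials in superspace. When one factor is a column, the sum collapses to a single Izergin--Korepin determinant, as in the Pieri rules of Gatica, Jones and Lapointe.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials in superspace $P_\La$, constructed in \cite{BDLM}, form a basis of the ring of symmetric functions in commuting variables $z_1,z_2,\dots$ and anticommuting variables $\theta_1,\theta_2,\dots$. They tend to the Jack polynomials in superspace when $q=t^\alpha$ and $t\to1$. This article is about their structure constants, defined by
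\begin{equation}\label{eqLR}
P_\Ga\,P_\La=\sum_\Om c_{\Ga\La}^{\,\Om}\,P_\Om .
\end{equation}

Gatica, Jones and Lapointe \cite[Theorem 1]{GJL} computed these constants in the Jack case when $\Ga$ is a column, that is, when $P_\Ga$ is $e_n$ or $\tilde e_n$. Their answer is a product of linear factors times a determinant from the 6-vertex model, and they conjectured a Macdonald analog. Concha and Lapointe \cite{CL} later obtained Pieri rules in the Macdonald case for the elementary symmetric functions of each of the two sets of variables of the associated bisymmetric polynomials. Rules for adding one circle, or turning one circle into a square, have also been studied through the quantum toroidal algebra of $\mathfrak{gl}_{1|1}$ \cite{KOS}. We know of no formula for $c_{\Ga\La}^{\,\Om}$ with $\Ga$ arbitrary, even in the Jack case.

Our main result, Theorem~\ref{theo}, is such a formula. It holds for all $\Ga,\La,\Om$ over $\mathbb Q(q,t)$ and has the shape
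\[
c_{\Ga\La}^{\,\Om}=(\text{product of quotients of hook-lengths})\times\sum_T\pm\det M_T .
\]
Here $T$ runs over the standard tableaux of shape $\Om^*/\La^*$. The rows of $M_T$ are indexed by the cells of $\Ga^\cd$ and its columns by the cells of $\Om^\cd/\La^\cd$. Each entry is a single product or a difference of two products. As in \cite{GJL}, the part that does not factor depends only on $\Ga$ and on the added cells (Remark~\ref{remlocal}). The rule is not free of cancellations.

The proof borrows several ideas from the ordinary theory, where a Littlewood--Richardson rule in terms of alcove walks is due to Yip \cite{Yip}. Attaching operators to Dyck paths goes back to Carlsson and Mellit \cite{CM}, and their action on Macdonald bases to \cite{CGM}. Writing a Macdonald polynomial as a weighted sum over the corners of a path is a form of the Haglund--Haiman--Loehr formula \cite{HHL,HW,BHMPS}. Cho and Oh \cite{CO} proved that formula by showing that the corner weights kill all tableaux but one, and we use the same mechanism. When neither $\Ga$ nor $\La$ has a circle, our determinants are triangular and the theorem is essentially contained in these works. Two things are new in superspace. First, bosonic and fermionic variables can pass through one and the same queue (Lemma~\ref{lemcolor}). Second, the sum over their $2^n$ possible types is a determinant (Proposition~\ref{prop1}).

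Section~\ref{secdef} collects the background. The rule is stated in Section~\ref{secrule}, together with the plan of its proof, and the details are in Section~\ref{secproofs}. Section~\ref{secjack} gives the Jack limit. In Section~\ref{sec6v} we specialize to columns and recover the determinant of the 6-vertex model.

\section{Definitions}\label{secdef}

\subsection{Superpartitions}
Diagrams are drawn with the first row on top. We identify the cell $(i,j)$ with its \emph{content} $q^{j-1}t^{1-i}$. Thus $qx$ is the cell to the right of $x$, and $tx$ is the cell above $x$. The arm and leg of $s=(i,j)$ are $a_\lambda(s)=\lambda_i-j$ and $l_\lambda(s)=\lambda_j'-i$.

A superpartition $\La$ of degree $(n|m)$ is a pair of partitions $\La^*\subseteq\La^\cd$ such that $|\La^*|=n$ and $\La^\cd/\La^*$ consists of $m$ cells in distinct rows and distinct columns. The cells of $\La^*$ are the \emph{squares} and the other $m$ cells are the \emph{circles}. We also write $\La=(\La^a;\La^s)$, where $\La^a$ and $\La^s$ list in decreasing order the rows of $\La^*$ with and without a circle, and we view this as a composition. We write $\La\subseteq\Om$ if $\La^*\subseteq\Om^*$ and $\La^\cd\subseteq\Om^\cd$.

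\subsection{Non-symmetric Macdonald polynomials}
Let $K_i$ exchange $z_i$ and $z_{i+1}$ (or the entries $i$ and $i+1$ of a list). On $\mathbb Q(q,t)[z_1,\dots,z_N]$ define
\[
g_i=1+\frac{z_i-z_{i+1}/t}{z_i-z_{i+1}}\,(K_i-1),\qquad \pi=g_{N-1}\cdots g_1z_1 .
\]
The $g_i$ are the operators $T_i/t$ of \cite{BDLM}. They satisfy the braid relations and
\[
(g_i-1)(g_i+1/t)=0,\qquad g_iz_ig_i=z_{i+1}/t,\qquad \pi g_i=g_{i-1}\pi\quad(i\ge2).
\]
For a permutation $\sigma$ of length $|\sigma|$, let $g_\sigma$ be the product of the $g_i$ along a reduced word. Put $[k]=1+t^{-1}+\dots+t^{1-k}$, $[k]!=[1]\cdots[k]$ and
\[
\beta(x,y)=\frac{y-x/t}{y-x}.
\]

The \emph{row ends} of a partition $\nu$ are the cells $p_i=q^{\nu_i}t^{1-i}$ for $1\le i\le N$. An ordering of them is \emph{admissible} if those in a same column appear from top to bottom. The rearrangements $\eta$ of $\nu$ correspond bijectively to the admissible orderings $\bar\eta$, with $\bar\eta_i$ in column $\eta_i+1$. We use three standard properties of the non-symmetric Macdonald polynomials $E_\eta$ (see \cite[Section 3]{BDLM} for the first two and \cite{Kn,Sa} for the third).
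\begin{enumerate}
\item[(E1)] $E_\eta$ is $z^\eta$ plus monomials that are smaller in the Bruhat order. If $\eta$ is decreasing on each of two blocks of positions, rearranging it within the blocks makes it smaller.
\item[(E2)] If $\eta_i=\eta_{i+1}$ then $g_iE_\eta=E_\eta$. Otherwise $g_iE_\eta=(1-\beta(\bar\eta_i,\bar\eta_{i+1}))E_\eta+cE_{K_i\eta}$ with $c\neq0$, and $c=1$ if $\eta_i<\eta_{i+1}$.
\item[(E3)] $\pi E_\eta$ is a non-zero multiple of $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
\end{enumerate}
Let $\ev f=f(1,t,\dots,t^{N-1})$. Since $\ev g_i=\ev\pi=\ev$, these properties give
\begin{equation}\label{eqev}
\ev E_{K_i\eta}=\beta(\bar\eta_i,\bar\eta_{i+1})\ev E_\eta\qquad(\eta_i<\eta_{i+1}),
\end{equation}
and $\ev E_\eta\ne0$ by induction. With $E[\bar\eta]=E_\eta/\ev E_\eta$ we get, for every admissible list $v$,
\begin{equation}\label{eqE}
\begin{split}
g_iE[v]&=E[v]+\beta(v_i,v_{i+1})\bigl(E[K_iv]-E[v]\bigr),\\
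\pi E[v]&=E[v_2,\dots,v_N,qv_1].
\end{split}
\end{equation}
When $K_iv$ is not admissible, $v_i=tv_{i+1}$ and the coefficient $\beta(v_i,v_{i+1})$ is zero.

\subsection{Macdonald polynomials in superspace}
Call $f$ \emph{$t$-antisymmetric} in $z_1,\dots,z_d$ if $g_if=-f/t$ for all $i<d$. Let $\Alt_d$ be the usual antisymmetrizer in these variables. One has \cite[Section 3]{BDLM}
\begin{equation}\label{eqalt}
\A_d:=\sum_{\sigma\in S_d}(-1)^{|\sigma|}g_\sigma=\delta_d\Alt_d,\qquad \delta_d=\prod_{i<j\le d}\frac{z_i-z_j/t}{z_i-z_j}.
\end{equation}
Let $\V_{d,k}$ be the space of polynomials that are $t$-antisymmetric in $z_1,\dots,z_d$ and symmetric in $z_{d+1},\dots,z_{N-k}$. We identify a symmetric superpolynomial of fermionic degree $d$ with $\delta_d$ times its coefficient of $\theta_1\cdots\theta_d$. By \eqref{eqalt}, this identifies the space of such superpolynomials with $\V_{d,0}$.

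We need the following results of \cite[Theorem 1 and Section 4]{BDLM}. The $P_\La$ are stable in $N$. We have $P_\La=m_\La+\cdots$, where $m_\La$ is the monomial function containing $\theta_1\cdots\theta_dz^\La$, and the other $m_\Om$ have $\Om^*\le\La^*$ and $\Om^\cd\le\La^\cd$ in dominance order. Finally, as an element of $\V_{d,0}$, $P_\La$ is a linear combination of the $E_\eta$ with $\eta$ obtained by permuting $\La^a$ and $\La^s$ separately.

\section{The Littlewood--Richardson rule}\label{secrule}

Let $\Ga$ have degree $(n|m)$. We first number its cells. List the cells of $\Ga^\cd$ as $s_1,\dots,s_{n+m}$ by decreasing value of $a_{\Ga^*}$, which is $-1$ on the circles. In case of a tie, the rows with a circle come first, and any remaining tie is broken from top to bottom. This gives a standard tableau whose circles are $s_{n+1},\dots,s_{n+m}$. Let $\ell_k$ be the number of cells of the first column among $s_1,\dots,s_{k-1}$, and set
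\[
r_k=k-1-\ell_k,\qquad \gamma_k=t^{\ell_k}s_k .
\]
If $s_k$ is in the first column then $\gamma_k=1$. Otherwise its left neighbor is $s_{r_k+1}$, because taking left neighbors preserves the order and the cells without a right neighbor come last. For instance, $\Ga=(2,0;3,1)$ gives, with the circles in parentheses,
\[
\begin{matrix}1&3&5\\2&4&(7)\\6\\(8)\end{matrix}
\qquad\qquad
\begin{aligned}r&=(0,0,0,1,2,3,3,4),\\ \gamma&=(1,1,qt^2,qt,q^2t^2,1,q^2t^2,1).\end{aligned}
\]

The factorized part of the rule is built from
\[
w_\La=\prod_{(i,j)\in\La^\cd}t^{1-i}\prod_{s\in\La^*}\bigl(1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1}\bigr),
\qquad
\kappa_\Ga=\prod_{n<j<k\le n+m}\frac{ts_k-s_j}{s_k-s_j}.
\]
Circles lie in distinct columns, so $\kappa_\Ga\ne0$.

We now describe the determinants. For partitions $\mu\subseteq\nu$, let
\begin{equation}\label{eqPsi}
\Psi_{\nu,\mu}(u)=\frac1{u-1}\prod_{x\in\nu}\frac{u-x}{tu-x}\prod_{x\in\mu}\frac{tu-qx}{u-qx}.
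\end{equation}
Let $\Om\supseteq\La$ have $n$ more squares and $m$ more circles than $\La$. Let $T$ be a standard tableau of shape $\Om^*/\La^*$ whose entry $k$ is in the cell $x_k$. Write $\Psi_{a,r}$ for $\Psi_{\nu,\mu}$ with $\nu=\La^*\cup\{x_1,\dots,x_a\}$ and $\mu=\La^*\cup\{x_1,\dots,x_r\}$. To each cell $s_k$ of $\Ga$ we attach the rational function
\[
R_k=U_k-V_k\quad\text{if $s_k$ is a square},\qquad R_k=U_k\quad\text{if $s_k$ is a circle},
\]
where
\begin{equation}\label{eqU}
U_k=\frac{\gamma_ku-qx_{r_k+1}}{u-qx_{r_k+1}}\times
\begin{cases}\Psi_{k-1,r_k}\dfrac{(t-1)x_k}{tu-x_k}&\text{if $s_k$ is a square},\\[2mm]
\Psi_{n,r_k}&\text{if $s_k$ is a circle},\end{cases}
\end{equation}
the first quotient being $1$ in the first column, and
\begin{equation}\label{eqV}
V_k=\frac{(t-1)qx_k}{u-qx_k}\times
\begin{cases}\Psi_{k'-1,k-1}\dfrac{\gamma_{k'}u-x_{k'}}{tu-x_{k'}}&\text{if $qs_k$ is a square $s_{k'}$ of $\Ga$},\\[2mm]
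\Psi_{n,k-1}&\text{otherwise}.\end{cases}
\end{equation}
Let $\res_yR$ be the residue of $R(u)\,du/u$ at $u=y$. We will see that $U_k$ and $V_k$ have only simple poles, so that their residues are products.

Finally, list the cells of $\Om^\cd/\La^\cd$ in any order as $y_1,\dots,y_{n+m}$. The two lists
\[
(y_1,\dots,y_{n+m},\text{ circles of }\La)\quad\text{and}\quad(x_1,\dots,x_n,\text{ circles of }\Om),
\]
with circles read from top to bottom, both enumerate $\Om^\cd/\La^*$. Let $\sgn(T)$ be the sign of the permutation relating them.

\begin{theorem}\label{theo}
Let $\Ga$ and $\La$ be any superpartitions, with $\Ga$ of degree $(n|m)$. Then $c_{\Ga\La}^{\,\Om}=0$ unless $\Om\supseteq\La$ has $n$ more squares and $m$ more circles than $\La$. In that case
\begin{equation}\label{eqmain}
c_{\Ga\La}^{\,\Om}=\frac{w_\Om}{\kappa_\Ga\,w_\Ga\,w_\La}\sum_T\sgn(T)\,\det\bigl(\res_{y_j}R_k\bigr)_{1\le k,j\le n+m},
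\end{equation}
where $T$ runs over the standard tableaux of shape $\Om^*/\La^*$.
\end{theorem}

\begin{proof}
We give the plan here; the two propositions it uses are proved in the next section. Put $J_\La=w_\La P_\La$, and let $W_\Ga$ be the linear operator
\begin{equation}\label{eqW}
W_\Ga J_\La=\sum_\Om\sum_T\sgn(T)\det\bigl(\res_{y_j}R_k\bigr)\,J_\Om .
\end{equation}
We must show that $W_\Ga$ is left multiplication by $\kappa_\Ga J_\Ga$.

A \emph{path} is a word $\pa$ with $n$ letters $\su$, $n$ letters $\sd$ and $m$ letters $\so$, in which the $k$-th $\su$ precedes the $k$-th $\sd$ for every $k$, and no $\su$ comes after an $\so$. A letter is \emph{at $(a,r)$} if it is preceded by $a$ letters $\su$ and $r$ letters $\sd$. Define
\begin{equation}\label{eqUVp}
\begin{aligned}
U^\pa_k&=\Psi_{k-1,r}-t\Psi_{k,r}=\Psi_{k-1,r}\frac{(t-1)x_k}{tu-x_k}&&\text{if the $k$-th $\su$ is at $(k-1,r)$},\\
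V^\pa_k&=\Psi_{a,k}-t\Psi_{a,k-1}=\Psi_{a,k-1}\frac{(t-1)qx_k}{u-qx_k}&&\text{if the $k$-th $\sd$ is at $(a,k-1)$}.
\end{aligned}
\end{equation}
Set $R_k^\pa=U_k^\pa-V_k^\pa$ for $k\le n$, and $R^\pa_{n+i}=\Psi_{n,r}$ if the $i$-th $\so$ is at $(n,r)$. Let $W_\pa$ be given by \eqref{eqW} with $R_k^\pa$ in place of $R_k$.

Proposition~\ref{prop1} says that every $W_\pa$ is left multiplication by some symmetric function in superspace. Proposition~\ref{prop2} says that $W_\Ga$ is a linear combination of the $W_\pa$ and that $W_\Ga1=\kappa_\Ga J_\Ga$. The theorem follows.
\end{proof}

For example, take $\Ga=(1;)$, $\La=(0;)$ and $\Om=(1,0;)$. There is one tableau, with $x_1=1$, and
\[
R_1=\frac1{u-1}-\frac{tu-q}{(tu-1)(u-q)},\qquad R_2=\frac q{u-q}.
\]
With $(y_1,y_2)=(q,1/t)$ the sign is $+1$ and the determinant is $t(1-q)/(1-qt)$. The prefactor is $1/t$, so $c_{\Ga\La}^{\,\Om}=(1-q)/(1-qt)$. This agrees with $P_{(1;)}=m_{(1;)}+\frac{q(1-t)}{1-qt}m_{(0;1)}$.

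\begin{remark}\label{remlocal}
Let $X=\Om^*/\La^*$ and $\Psi_0=\Psi_{\La^*,\La^*}$. The quotients $R_k/\Psi_0$ involve only $\Ga$ and the $x_i$. By \eqref{eqPsi}, near a cell $y$ of $\Om^\cd/\La^\cd$ we have $\Psi_0\sim\phi_y(1-y/u)^{e_y}$, where $\phi_y$ is a product of quotients of binomials and
\[
e_y=-1+\mathbf 1_X(y/q)+\mathbf 1_X(ty)-\mathbf 1_X(ty/q).
\]
Hence $\res_yR_k=\phi_y\lim_{u\to y}(1-y/u)^{1+e_y}R_k/\Psi_0$. So $c_{\Ga\La}^{\,\Om}$ is the product $\pm(w_\Om/w_\La)\prod_y\phi_y$, which is independent of $\Ga$, times a quantity that depends only on $\Ga$ and on the two sets of cells $\Om^*/\La^*$ and $\Om^\cd/\La^\cd$.
\end{remark}

\section{Proofs}\label{secproofs}

Throughout, $N$ is larger than the number of cells of every diagram that occurs.

\subsection{Elementary results}

\begin{lemma}\label{lemPsi}
For $\mu\subseteq\nu$ we have
\begin{equation}\label{eqcol}
\Psi_{\nu,\mu}=\frac1{t^{\nu_1'}u-1}\prod_{j\ge1}\frac{t^{\mu_j'}u-q^j}{t^{\nu'_{j+1}}u-q^j}.
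\end{equation}
In particular, the poles of $\Psi_{\nu,\mu}$ are simple and are cells outside $\nu$. If $\nu/\mu$ is a vertical strip with $k$ cells and the $p_i$ are the row ends of $\nu$, then
\begin{equation}\label{eqrow}
t^k\Psi_{\nu,\mu}=\frac1{u-t^{-N}}\prod_{i\le N,\ \nu_i=\mu_i}\beta(p_i,u).
\end{equation}
\end{lemma}
\begin{proof}
Telescope \eqref{eqPsi} along the columns, or along the rows.
\end{proof}

Let $A_d=\sum_{j=1}^{d+1}(-1)^{j-1}g_j\cdots g_d$, the last term being $(-1)^d$. The coset decomposition of $S_{d+1}$ gives $\A_{d+1}=(-1)^dA_d\A_d$. Replacing every $g_i$ by $g_i^{-1}$ multiplies $\A_d$ by $t^{\binom d2}$. So, on polynomials that are $t$-antisymmetric in $z_1,\dots,z_d$,
\begin{equation}\label{eqA}
A_{d+i-1}\cdots A_d=(-1)^{di+\binom i2}\frac{\A_{d+i}}{[d]!},\qquad
t^dA_d=\sum_{j=1}^{d+1}(-1)^{j-1}g_j^{-1}\cdots g_d^{-1}.
\end{equation}

\begin{lemma}\label{lemwedge}
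Let $h(z_1,\dots,z_m\,|\,\mathrm{rest})$ be a polynomial symmetric in the remaining $N-m$ variables. For every $d$, the map
\[
\V_{d,0}\to\V_{d+m,0},\qquad f\mapsto A_{d+m-1}\cdots A_d\bigl(h(z_{d+1},\dots,z_{d+m}\,|\,\mathrm{rest})\,f\bigr)
\]
is left multiplication by $H=\sum\theta_{j_m}\cdots\theta_{j_1}h(z_{j_1},\dots,z_{j_m}\,|\,\mathrm{rest})$, summed over distinct indices.
\end{lemma}
\begin{proof}
Write $f=\delta_d\varphi$. The sum of the images of $\delta_d$ under $S_d$ is $[d]!$ \cite[III (1.4)]{Mac}. By \eqref{eqalt} and \eqref{eqA}, the image of $f$ is therefore
\[
(-1)^{dm+\binom m2}\delta_{d+m}\Alt_{d+m}(h\varphi)/d!.
\]
This is $\delta_{d+m}$ times the coefficient of $\theta_1\cdots\theta_{d+m}$ in the product by $H$.
\end{proof}

We use three operators, with $M=N-k$ in the last one:
\begin{align*}
A&=A_d:\V_{d,k}\to\V_{d+1,k},\\
D_+&=\pi:\V_{d,k}\to\V_{d-1,k+1}\qquad(D_+=0\text{ if }d=0),\\
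D_-&=\sum_{j=d+1}^Mt^{j-M}g_j^{-1}\cdots g_{M-1}^{-1}:\V_{d,k+1}\to\V_{d,k}.
\end{align*}
The operator $D_-$ is $[M-d]$ times the Hecke projector onto polynomials symmetric in $z_{d+1},\dots,z_M$. From $\pi g_i=g_{i-1}\pi$, and from the fact that $A_d$ commutes with $g_j$ for $j\geq d+2$, we obtain
\begin{align}
D_+A+AD_+&=\pi g_1\cdots g_d&&\text{on }\V_{d,k},\label{eqanti}\\
AD_--D_-A&=t^{d+1-M}A_d\,g_{d+1}^{-1}\cdots g_{M-1}^{-1}&&\text{on }\V_{d,k+1}.\label{eqcomm}
\end{align}

\subsection{Preliminary steps}
We now find vectors on which these three operators act simply. A \emph{state} $(\nu,\bx,\by)$ consists of a partition $\nu$, a list $\bx$ of $k$ \emph{marked} cells, and a list $\by$ of $d$ \emph{circles}. The marked cells form a vertical strip $\nu/\mu$, and those in a same column are listed from top to bottom. The circles are distinct addable cells of $\nu$ lying in rows without a marked cell. Let $\bb$ be the list, from top to bottom, of the ends of the rows having neither a circle nor a marked cell. Then $(\by,\bb,q\bx)$ is an admissible ordering of the row ends of $\nu$. Define
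\[
\langle\nu,\bx,\by\rangle=\sum_{\by',\,\bb'}\sgn(\by')\prod_{i<j}\beta(b'_j,b'_i)\;E[\by',\bb',q\bx],
\]
where $\by'$ and $\bb'$ run over the rearrangements of $\by$ and $\bb$, and the sign is relative to $\by$. Since $\beta(tb,b)=0$, only admissible lists contribute.

By \eqref{eqE} and $\beta(x,y)+\beta(y,x)=1+1/t$, this vector lies in $\V_{d,k}$. It is, up to a scalar, the only vector of $\V_{d,k}$ in the span of the $E[\by',\bb',q\bx]$. Indeed, any one of these generates the span under the Hecke algebras of the two blocks, so the product of the two projectors has rank at most one on it. For the same reason, the analogous span contains no non-zero vector of $\V_{d,k}$ if two entries of $\by$ are in the same column. We normalize by
\[
|\nu,\bx,\by\rangle=\prod_{c\in\nu\cup\by}\frac{c-t^{-N}}{1-1/t}\;\langle\nu,\bx,\by\rangle .
\]

These vectors are alternating in $\by$, so we regard $\by$ as a monomial in the exterior algebra generated by all cells. Let $\psi_y$ be left multiplication by the generator $y$, let $\psi_y^*$ be the corresponding left derivative, and put
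\[
\psi(R)=\sum_y(\res_yR)\,\psi_y .
\]
Then $\psi(R)$ anticommutes with $\psi_x^*$ whenever $R$ has no pole at $x$.

\begin{lemma}\label{lemaction}
For a state with $k$ marked cells forming the strip $\nu/\mu$,
\begin{align*}
D_+|\nu,\bx,\by\rangle&=\sum_x|\nu\cup x,(\bx,x),\psi_x^*\by\rangle,\\
A\,|\nu,\bx,\by\rangle&=t^k\,|\nu,\bx,\psi(\Psi_{\nu,\mu})\by\rangle,
\end{align*}
and $D_-$ deletes the first entry of $\bx$. All non-zero terms on the right are states.
\end{lemma}
\begin{proof}
The formula for $D_+$ follows from the action of $\pi$ in \eqref{eqE}.

By uniqueness, $D_-$ sends $\langle\nu,\bx,\by\rangle$ to a multiple of the stated vector. For fixed $\by'$, the sum of the coefficients over $\bb'$ is $[b]!$, where $b$ is the length of $\bb$ \cite[III (1.4)]{Mac}. Each $g_i$ with $i>d$ preserves this sum, so $D_-$ multiplies it by $[b+1]$. The multiple is thus $1$.

For $A$, group the terms of $\langle\nu,\bx,\by\rangle$ according to the first entry $y$ of $\bb'$. That group carries the factor $\prod_{p\in\bb,\,p\ne y}\beta(p,y)$. By uniqueness, $A$ sends it to a multiple of $\langle\nu,\bx,(y,\by)\rangle$, or to zero if $(y,\by)$ does not give a state. Only the term $g_1\cdots g_d$ of $A$ can bring $y$ to the first position, and it does so with coefficient $\prod_{p\in\by}\beta(p,y)$. The total coefficient is therefore
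\[
\prod_{p\in\by\cup\bb,\ p\neq y}\beta(p,y)=\frac{y-t^{-N}}{1-1/t}\;t^k\res_y\Psi_{\nu,\mu},
\]
by \eqref{eqrow}. The left side vanishes when $y$ is not addable, because then $ty\in\by\cup\bb$. The first factor on the right is absorbed by the normalization. The only other poles of \eqref{eqrow} are in $\by$, and they contribute nothing to $\psi(\Psi_{\nu,\mu})\by$.
\end{proof}

A superpartition $\La$ is a state with no marked cell, its circles being listed from top to bottom. We write $\langle\La\rangle$ and $|\La\rangle$ for the corresponding vectors.

\begin{lemma}\label{lemnorm}
We have $|\La\rangle=[N]!\,C^{|\La^*|}J_\La$, where $C=t^{1-N}/(1-t)$.
\end{lemma}
\begin{proof}
By uniqueness, $|\La\rangle$ is a multiple of $P_\La$. Let $\lambda=\La^*$. If there is no circle, the claim follows by comparing
\[
\ev|\lambda\rangle=[N]!\,C^{|\lambda|}\prod_{c\in\lambda}(1-t^Nc)
\]
with Macdonald's evaluation formula $\ev J_\lambda=\prod_{c\in\lambda}(1-t^Nc)$ \cite[VI (6.11$'$)]{Mac}.

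In general we compare coefficients of $E_\La$, which by (E1) are also the coefficients of $z^\La$. In $P_\La\in\V_{d,0}$ this coefficient is $1$. Indeed, by triangularity the coefficient of $\theta_1\cdots\theta_dz_{d+1}^{\La_{d+1}}\cdots z_N^{\La_N}$ in $P_\La$ has lexicographically leading term $z^{\La^a}$, and multiplying by $\delta_d$ does not change that term.

Let $p_i$ be the row ends of $\lambda$. Sorting the composition $\La$ into $\lambda$ with \eqref{eqev}, we find that the coefficient of $E_\La$ in $\langle\La\rangle$ is
\[
\frac1{\ev E_\lambda}\prod_{i\text{ without circle}}\ \prod_{j>i}\beta(p_j,p_i).
\]
Hence a circle $y=p_i$ multiplies the ratio $|\La\rangle/P_\La$ by
\[
\frac{y-t^{-N}}{1-1/t}\prod_{j>i}\frac1{\beta(p_j,y)}
=y\prod_{j=1}^{\lambda_i}\frac{y-q^{j-1}t^{-\lambda_j'}}{y-q^jt^{-\lambda_j'}}
=t^{1-i}\prod_{s\in\text{row }i}\frac{1-q^{a_\lambda(s)+1}t^{l_\lambda(s)+1}}{1-q^{a_\lambda(s)}t^{l_\lambda(s)+1}}.
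\]
This is exactly the effect of that circle on $w_\La$.
\end{proof}

\subsection{An identity}
Fix a path $\pa$, an integer $d$ and $f\in\V_{d,0}$. Think of the $k$-th $\su$ as putting a vertex $k$ at the back of a queue, and of the $k$-th $\sd$ as removing it from the front. The integers $1,\dots,N$ are \emph{colors}. A color is \emph{fermionic} if it is at most $d$, and \emph{bosonic} otherwise. We order the colors by
\[
d+1\lhd d+2\lhd\dots\lhd N\lhd d\lhd d-1\lhd\dots\lhd1 .
\]

Let $\sw$ be a prefix of $\pa$ that contains $i$ letters $\so$ and leaves $k$ vertices in the queue. A \emph{coloring} of the queue is a list $c=(c_1,\dots,c_k)$ of distinct colors outside $\{d+1,\dots,d+i\}$. Define polynomials by $h_{\emptyset,\emptyset}=1$ and
\[
h_{\sw\su,(c,j)}=z_jh_{\sw,c},\qquad h_{\sw\so,c}=h_{\sw,c},\qquad
h_{\sw\sd,c}=\sum_jt^{-\#\{a\,:\,c_a\lhd j\}}h_{\sw,(j,c)},
\]
where the sum is over the $j$ such that $(j,c)$ is a coloring. When $m=0$, $h_{\pa,\emptyset}$ is a chromatic quasisymmetric function in the sense of \cite{SW}.

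Let $g_c=g_\sigma$, where $\sigma$ sends $c_1,\dots,c_k$ to $N-k+1,\dots,N$ and keeps the other colors in their natural order. The \emph{type} of $c$ is the word $\ep(c)\in\{0,1\}^k$ with a $1$ for each fermionic color, and $|\ep|$ denotes the number of $1$'s in $\ep$. Put
\[
\rho(c)=(-t)^{-\iota(c)}\prod_at^{c_a-1},\qquad
\iota(c)=\sum_{c_a\le d}(c_a-1)-\#\{a<b:c_a<c_b\le d\}.
\]
The next lemma says that, after braiding, a coloring matters only through its type.

\begin{lemma}\label{lemcolor}
For each $\sw$ and $\ep$, put $e=d-|\ep|$ and $M=N-k$. There are polynomials $G_{\sw,\ep}$, which are zero if $e<0$ and are otherwise $t$-antisymmetric in $z_1,\dots,z_e$ and symmetric in $z_{e+i+1},\dots,z_M$, such that
\begin{equation}\label{eqcolor}
g_c(h_{\sw,c}f)=\rho(c)\,G_{\sw,\ep(c)}\qquad\text{for every coloring }c.
\end{equation}
They are given by $G_{\emptyset,\emptyset}=f$, $G_{\sw\so,\ep}=G_{\sw,\ep}$,
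\begin{equation}\label{eqGu}
G_{\sw\su,\ep1}=D_+G_{\sw,\ep},\qquad G_{\sw\su,\ep0}=\pi g_1\cdots g_e\,G_{\sw,\ep},
\end{equation}
and, with $k$ the length of $\ep$,
\begin{equation}\label{eqGd}
\begin{split}
G_{\sw\sd,\ep}=t^{M-1+|\ep|}\Bigl(&\sum_{j=e+i+1}^Mt^{j-M}g_j^{-1}\cdots g_{M-1}^{-1}G_{\sw,0\ep}\\
&+(-1)^{|\ep|}t^{-k}\,t^{e-M}A_{e-1}g_e^{-1}\cdots g_{M-1}^{-1}G_{\sw,1\ep}\Bigr).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $c$ have length $k$, and let $j'$ be the rank of a color $j\notin c$ among the colors not in $c$, in the natural order. We claim that
\begin{equation}\label{eqbraid}
g_{(j,c)}=g_{M-1}\cdots g_{j'}\,g_c,\qquad g_{(c,j)}\,z_j=t^{j-1}\,\pi g_1\cdots g_{j'-1}\,g_c .
\end{equation}
The first identity holds because no two strands cross twice on its right side. For the same reason there is a permutation $\tau$ fixing $1$ such that
\[
g_1\cdots g_{j'-1}g_c=g_\tau g_1\cdots g_{j-1},\qquad g_{N-1}\cdots g_1g_\tau=g_{(c,j)}g_{j-1}\cdots g_1 .
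\]
As $g_\tau$ commutes with $z_1$ and $z_j=t^{j-1}g_{j-1}\cdots g_1z_1g_1\cdots g_{j-1}$, the second identity follows.

We now argue by induction on $\sw$. The symmetries of $G$ follow from \eqref{eqGu} and \eqref{eqGd}. For the last term of \eqref{eqGd}, use that $g_jg_e^{-1}\cdots g_{M-1}^{-1}=g_e^{-1}\cdots g_{M-1}^{-1}g_{j-1}$ for $e<j<M$. It remains to prove \eqref{eqcolor}, and there is nothing to check for a letter $\so$.

Consider a letter $\su$, so that $i=0$. By \eqref{eqbraid},
\[
g_{(c,j)}(z_jh_{\sw,c}f)=t^{j-1}\rho(c)\,\pi g_1\cdots g_{j'-1}G_{\sw,\ep}.
\]
If $j$ is fermionic, then $j'\le e$ and $g_1\cdots g_{j'-1}$ acts by $(-t)^{1-j'}$, while $\iota(c,j)=\iota(c)+j'-1$. If $j$ is bosonic, then $g_{e+1},\dots,g_{j'-1}$ act trivially and $\iota(c,j)=\iota(c)$. Both cases agree with \eqref{eqGu}.

Consider a letter $\sd$. By \eqref{eqbraid},
\[
g_c(h_{\sw\sd,c}f)=\sum_jt^{-\#\{a:c_a\lhd j\}}\rho(j,c)\;g_{j'}^{-1}\cdots g_{M-1}^{-1}G_{\sw,\ep(j,c)}.
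\]
If $j$ is bosonic, then $j'$ runs from $e+i+1$ to $M$. The number of $c_a\lhd j$ is $j-j'-|\ep|$, and $\rho(j,c)=t^{j-1}\rho(c)$. The coefficient is thus $t^{j'-1+|\ep|}\rho(c)$, which gives the first term of \eqref{eqGd}.

If $j$ is fermionic, then $j'$ runs from $1$ to $e$. Let $b$ be the number of fermionic $c_a>j$. The number of $c_a\lhd j$ is $k-|\ep|+b$, and $\rho(j,c)=t^{j-1}(-t)^{-(j-1-b)}\rho(c)$. Since $j=j'+|\ep|-b$, the coefficient is $(-1)^{j'-1+|\ep|}t^{|\ep|-k}\rho(c)$. Summing over $j'$ with the second formula of \eqref{eqA} gives the second term of \eqref{eqGd}.
\end{proof}

\subsection{First proposition}

\begin{proposition}\label{prop1}
For every path $\pa$, the operator $W_\pa$ is left multiplication by $W_\pa1$.
\end{proposition}
\begin{proof}
\emph{A multiplication operator.}
Taking $d=0$ and $f=1$ in Lemma~\ref{lemcolor} shows that $h_{\pa,\emptyset}$ is then a polynomial $h(z_1,\dots,z_m\,|\,\mathrm{rest})$, symmetric in the remaining variables. The definition of $h_{\pa,\emptyset}$ uses only the order $\lhd$, whose $m$ smallest colors are $d+1,\dots,d+m$. So for general $d$ it equals $h(z_{d+1},\dots,z_{d+m}\,|\,\mathrm{rest})$. Put
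\[
\hat G_{\sw,\ep}=A_{e+i-1}\cdots A_e\,G_{\sw,\ep}\in\V_{e+i,k}.
\]
By Lemmas~\ref{lemwedge} and \ref{lemcolor}, $\hat G_{\pa,\emptyset}=Hf$, with $H$ independent of $d$ and $f$.

\emph{The recursion for $\hat G$.}
We claim that each letter acts on $\hat G$ as follows, according to the type of the vertex that enters or leaves the queue:
\begin{equation}\label{eqtable}
\begin{array}{c|cc}
&\text{bosonic}&\text{fermionic}\\\hline
\su&D_+A+AD_+&D_+\\
\sd&t^{M-1+|\ep|}D_-&t^{M-1+|\ep|}(-1)^{|\ep|+i}\,t^{-k}(AD_--D_-A)
\end{array}
\end{equation}
and that $\so$ acts by $A$. Here $k$ and $\ep$ describe the queue after the step, and $M=N-k$.

The cases of $\so$ and $\su$ follow from the definitions, \eqref{eqGu} and \eqref{eqanti}. The first sum in \eqref{eqGd} commutes with $A_{e+i-1}\cdots A_e$, which gives the bosonic $\sd$. For the fermionic $\sd$, the product $A_{e+i-1}\cdots A_{e-1}$ acts as a multiple of $\A_{e+i}$ by \eqref{eqA}. It therefore absorbs $g_e^{-1}\cdots g_{e+i-1}^{-1}$ as the scalar $(-t)^i$. We then commute $A_{e+i-2}\cdots A_{e-1}$ to the right of the remaining $g_j^{-1}$ and apply \eqref{eqcomm}. This proves the claim.

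Thus $Hf$ is the sum, over the $2^n$ assignments of a type to each vertex, of the corresponding products of operators applied to $f$.

\emph{The determinant.}
Take $f=|\La\rangle$ and apply Lemma~\ref{lemaction}. The cells added by the successive $D_+$ form a standard tableau $T=(x_1,\dots,x_n)$, and we sum over $T$. For fixed $T$, everything takes place in the exterior algebra. The $k$-th $D_+$ is $\psi^*_{x_k}$, each $D_-$ is the identity, and $A$ is $t^{a-r}\psi(\Psi_{a,r})$ when $a$ cells have been added and $r$ of them have been unmarked. Every standard tableau may be included in the sum. Indeed, if $T$ does not arise from a sequence of states, then some $\psi^*_{x_k}$ is applied when $x_k$ is not a circle, and the term is zero. We will freely use that $\Psi_{a,r}$ has no pole at $x_1,\dots,x_a$ (Lemma~\ref{lemPsi}).

Discard the factors $t^{M-1}$, which depend only on $\pa$ and $N$. Let $n_k$ be the length of the queue just before vertex $k$ enters. By \eqref{eqtable} and \eqref{eqUVp}, a bosonic vertex $k$ contributes $t^{n_k}\psi^*_{x_k}\psi(U_k^\pa)$ when it enters and nothing when it leaves.

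A fermionic vertex $k$ contributes $\psi^*_{x_k}$ when it enters and $(-1)^{|\ep|+i}\psi(V_k^\pa)$ when it leaves. It sees $n_k$ other vertices leave the queue, so it also collects $t^{n_k}$ from the factors $t^{|\ep|}$. For $k=1,2,\dots$ in turn, move $\psi(V_k^\pa)$ to the right until it is next to $\psi^*_{x_k}$. It passes even operators, the $|\ep|$ operators $\psi^*$ of later fermionic vertices, and the $i$ operators of the letters $\so$. This cancels the sign, and leaves
\[
t^{n_k}\psi(V_k^\pa)\psi^*_{x_k}=-t^{n_k}\psi^*_{x_k}\psi(V_k^\pa).
\]

The sum over types therefore factors. Up to a non-zero constant depending only on $\pa$ and $N$, it equals
\begin{multline*}
\psi(R^\pa_{n+m})\cdots\psi(R^\pa_{n+1})\;\psi^*_{x_n}\psi(R^\pa_n)\cdots\psi^*_{x_1}\psi(R^\pa_1)\\
=\pm\,\psi^*_{x_n}\cdots\psi^*_{x_1}\,\psi(R^\pa_1)\cdots\psi(R^\pa_{n+m}).
\end{multline*}
The equality holds because $R_k^\pa$ has no pole at $x_j$ for $j<k$, and its sign depends only on $n$ and $m$. Expand the product of the $\psi(R^\pa_k)$ into minors. The resulting matrix element from the circles of $\La$ to those of $\Om$ is $\sgn(T)\det(\res_{y_j}R_k^\pa)$ if $\Om\supseteq\La$, and zero otherwise.

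By Lemma~\ref{lemnorm}, we conclude that $W_\pa J_\La=C'HJ_\La$ in $N$ variables, with $C'$ independent of $\La$. The case $\La=\emptyset$ gives $C'H=W_\pa1$. Since $N$ can be taken arbitrarily large, the proposition follows.
\end{proof}

\subsection{Second proposition}

\begin{proposition}\label{prop2}
The operator $W_\Ga$ is a linear combination of operators $W_\pa$, and $W_\Ga1=\kappa_\Ga J_\Ga$.
\end{proposition}
\begin{proof}
\emph{The linear combination.}
Treat as indeterminates the $\gamma_k$ with $s_k$ outside the first column, and specialize each of them to $1$ or $t$. Build a path by reading $s_1,\dots,s_{n+m}$ in order:
\begin{itemize}
\item in the first column, write $\su$ for a square and $\so$ for a circle;
\item elsewhere, write $\su\sd$ or $\so\sd$ if $\gamma_k=1$, and $\sd\su$ or $\sd\so$ if $\gamma_k=t$;
\item at the end, append the missing letters $\sd$.
\end{itemize}
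The letters written for $s_k$ start at $(\min(k-1,n),r_k)$. Comparing \eqref{eqU} and \eqref{eqV} with \eqref{eqUVp} shows that the specialized $U_k$ and $V_k$ are those of this path. As $U_k$ and $V_k$ are affine in the parameter they contain, they are in general linear combinations of the $\Psi_{a,r}$. In particular their poles are simple, $R_k$ has no pole at $x_j$ for $j<k$, and $V_k$ has none at $x_k$.

If $s_k$ is a circle, $\gamma_k$ occurs only in $R_k$. If $s_k$ is a square, $\gamma_k$ occurs only in $R_k$ and $R_{r_k+1}$, with respective coefficients $x_k\Theta$ and $-qx_{r_k+1}\Theta$, where
\[
\Theta=\frac{(t-1)\,u\,\Psi_{k-1,r_k}}{(tu-x_k)(u-qx_{r_k+1})}.
\]
These two coefficients are proportional. In both cases the determinant thus has degree at most one in $\gamma_k$. Interpolating at $1$ and $t$ in each $\gamma_k$ writes $W_\Ga$ as a linear combination of the $W_\pa$. The coefficients are products of factors $(t-\gamma_k)/(t-1)$ and $(\gamma_k-1)/(t-1)$, which depend only on $\Ga$.

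\emph{The value on $1$.}
Let $\La=\emptyset$. List the $y_j$ as $x_1,\dots,x_n$ followed by the circles of $\Om$, so that $\sgn(T)=1$. The matrix is then block triangular. Its determinant is $\prod_{k\le n}\res_{x_k}U_k$ times the determinant of the last $m\times m$ block.

Suppose that $k\le n+1$ and that $x_j=s_j$ for all $j<k$. The cells $s_{r_k+1},\dots,s_{k-1}$ are then the last cells of the $\ell_k$ non-empty rows of the partition formed by $s_1,\dots,s_{k-1}$. By \eqref{eqrow}, $\Psi_{k-1,r_k}=1/(t^{\ell_k}u-1)$. Outside the first column we have $qx_{r_k+1}=s_k$, and in the first column $s_k=t^{-\ell_k}$. In both cases
\[
\Psi_{k-1,r_k}\,\frac{\gamma_ku-qx_{r_k+1}}{u-qx_{r_k+1}}=\frac{s_k}{u-s_k}.
\]
For $k\le n$ it follows that $\res_{x_k}U_k$ is $1$ if $x_k=s_k$, and $0$ otherwise. By induction, only the tableau with $x_k=s_k$ for all $k\le n$ contributes.

For this tableau, each circle $s_j$ that precedes another one is outside the first column. It raises $r$ by one and multiplies $\Psi_{n,r}$ by $(tu-s_j)/(u-s_j)$. Hence
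\[
R_k=\frac{s_k}{u-s_k}\prod_{n<j<k}\frac{tu-s_j}{u-s_j}\qquad(k>n).
\]
The last block is therefore singular unless the circles of $\Om$ are those of $\Ga$. In that case it is triangular, with determinant $\kappa_\Ga$.
\end{proof}

\section{The rule for the Jack polynomials in superspace}\label{secjack}

In this section the content of $(i,j)$ is $\alpha(j-1)-(i-1)$, and $\res_y$ is the ordinary residue at $y$. Set $\gamma_k=\ell_k+s_k$ and
\begin{gather*}
w_\La=\prod_{s\in\La^*}\bigl(l_{\La^*}(s)+1+\alpha\,a_{\La^\cd}(s)\bigr),\qquad
\kappa_\Ga=\prod_{n<j<k\le n+m}\frac{s_k-s_j+1}{s_k-s_j},\\
\Psi_{\nu,\mu}=\frac1{u+\nu_1'}\prod_{j\ge1}\frac{u+\mu_j'-j\alpha}{u+\nu_{j+1}'-j\alpha}.
\end{gather*}
With the same cases as in \eqref{eqU} and \eqref{eqV}, let
\begin{align*}
U_k&=\frac{u+\gamma_k-\alpha-x_{r_k+1}}{u-\alpha-x_{r_k+1}}\times\Bigl(\frac{\Psi_{k-1,r_k}}{u+1-x_k}\ \text{ or }\ \Psi_{n,r_k}\Bigr),\\
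V_k&=\frac1{u-\alpha-x_k}\times\Bigl(\Psi_{k'-1,k-1}\frac{u+\gamma_{k'}-x_{k'}}{u+1-x_{k'}}\ \text{ or }\ \Psi_{n,k-1}\Bigr).
\end{align*}

\begin{corollary}\label{corjack}
With these definitions, Theorem~\ref{theo} gives the coefficient of $P^{(\alpha)}_\Om$ in $P_\Ga^{(\alpha)}P_\La^{(\alpha)}$ for all superpartitions $\Ga$, $\La$ and $\Om$.
\end{corollary}
\begin{proof}
Take $\alpha$ irrational, set $q=t^\alpha$, replace $u$ by $t^u$, and let $t\to1$. Then $P_\La\to P_\La^{(\alpha)}$ \cite{BDLM}. The powers of $1-t$ cancel in $w_\Om/(w_\Ga w_\La)$. The forms $U_k\,du/u$ and $V_k\,du/u$ tend to the new $U_k\,du$ and $V_k\,du$. Distinct cells keep distinct contents, so the residues converge as well. The resulting identity is rational in $\alpha$, and so it holds over $\mathbb Q(\alpha)$.
\end{proof}

\section{Connection with the 6-vertex model}\label{sec6v}

We end with the two columns $P_{(\emptyset;1^n)}=e_n$ and $P_{(0;1^n)}=\tilde e_n$, for which $m=0$ and $m=1$ respectively. Let $\Psi=\Psi_{\Om^*,\La^*}$ and
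\[
L_i(u)=\frac{(q-1)\,x_i\,u}{(u-x_i)(u-qx_i)}\quad(i\le n),\qquad L_{n+1}(u)=1 .
\]

\begin{corollary}\label{corpieri}
The coefficient of $P_\Om$ in $e_nP_\La$ or $\tilde e_nP_\La$ vanishes unless $\Om\supseteq\La$ and $\Om^*/\La^*$ is a vertical strip. In that case, for any one ordering $T=(x_1,\dots,x_n)$ of the strip, it equals
\[
t^{\binom{n+m}2}\,\frac{w_\Om}{w_\La}\,\sgn(T)\,\det\bigl(\res_{y_j}\Psi L_i\bigr)_{1\le i,j\le n+m}.
\]
\end{corollary}
\begin{proof}
Here $W_\Ga=W_\pa$ with $\pa=\su^n\so^m\sd^n$. In the proof of Proposition~\ref{prop1} the $n$ added cells are all marked at the same time, so they form a vertical strip. Put $f_k=x_k/(u-x_k)$ and
\[
F_k=f_k\prod_{i>k}\frac{tu-x_i}{u-x_i},\qquad G_k=f_k\prod_{i<k}\frac{tu-x_i}{u-x_i}.
\]
Then $R_k=(t-1)\Psi(u)\bigl(F_k(u)-G_k(u/q)\bigr)$ for $k\le n$, and $R_{n+1}=\Psi$ if $m=1$. The $2n$ points $x_i$ and $qx_i$ are distinct, and by \eqref{eqrow} none of them is a pole of $\Psi$.

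If an ordering of the strip is not standard, then $x_b=tx_a$ for some $a<b$. The cell $x_a$ is then not a circle of $\La$, so it is one of the $y_j$. The factor $tu-x_b$ removes the pole of $F_k$ at $x_a$ for all $k\le a$, so this column of the matrix is zero. We may therefore sum over all $n!$ orderings.

Let $\Alt$ be the antisymmetrizer in the $x_i$, and let a prime denote a second copy of the span of the $f_i$. We claim that, in the exterior algebra on the two copies,
\begin{equation}\label{eqIK}
\Alt\bigwedge_{k=1}^n(F_k-G_k')=[n]_t!\,\bigwedge_{k=1}^n(f_k-f_k'),\qquad [n]_t!=\prod_{i=1}^n\frac{1-t^i}{1-t}.
\end{equation}
Expand the left side. The functions of index other than $k$ and $k+1$ are symmetric in $x_k,x_{k+1}$. In these two variables, the antisymmetrization of $(tu-x_{k+1})(tu'-x_k)$ is $t$ times that of $-(u-x_k)(u'-x_{k+1})$. So, under $\Alt$, we may replace $F_k\wedge G'_{k+1}$ by $t\,G_k'\wedge F_{k+1}$. The terms with $p$ primed factors thus add up to the Gaussian binomial $\binom np_t$ times
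\[
(-1)^p\Alt\,\bigl(G_1'\wedge\dots\wedge G_p'\wedge F_{p+1}\wedge\dots\wedge F_n\bigr).
\]
By triangularity,
\[
G_1\wedge\dots\wedge G_p=\prod_{i<k\le p}\frac{tx_k-x_i}{x_k-x_i}\;f_1\wedge\dots\wedge f_p,
\]
and similarly for the $F_k$. Summing over $S_p\times S_{n-p}$ gives the factor $[p]_t!\,[n-p]_t!$ \cite[III (1.4)]{Mac}. The remaining sum over cosets gives the terms of $\bigwedge(f_k-f_k')$ with $p$ primed factors. This proves \eqref{eqIK}.

The corollary now follows from $f_i(u)-f_i(u/q)=-L_i(u)$, together with $\kappa_\Ga=1$ and $w_\Ga=t^{-\binom{n+m}2}(1-t)^n[n]_t!$.
\end{proof}

If $y_j$ is in the row of $x_i$, then $y_j$ is $x_i$ or $qx_i$, and column $j$ has its only possible non-zero entry in row $i$. In particular, the coefficient vanishes unless $\Om^\cd/\La^\cd$ is also a vertical strip. Every other column is $\res_{y_j}\Psi$ times $(L_i(y_j))_i$. After expanding along the columns of the first kind, the coefficient is thus an explicit product times the determinant of the $L_i(y_j)$ over the remaining labels. Up to factors in its rows and columns, this is the Izergin--Korepin determinant \cite{Ize}, bordered by a row of $1$'s in the case of $\tilde e_n$.

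In the Jack limit, $(t-1)L_i(y_j)$ tends to $\alpha/\bigl((x_i-y_j)(x_i-y_j+\alpha)\bigr)$, which is the entry of the determinant in \cite[Theorem 1]{GJL}. The Pieri coefficients of that theorem are therefore the one-column case of Corollary~\ref{corjack}. For general $q$ and $t$, Corollary~\ref{corpieri} has the determinantal form conjectured in \cite{GJL}. We have left its factorized part as a product of residues and have not rewritten it in the hook notation used there.

\end{document}
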